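# Bitangential Nevanlinna–Pick interpolation by the minimum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the bitangential operator-argument Nevanlinna–Pick theorem on the right half-plane. It covers the solvability criterion, including singular Pick matrices, and the linear-fractional description of all solutions. The tools are matrix algebra, residues, and the minimum principle for superharmonic functions. One inequality gives both the positivity of the Pick matrix and the contractivity of the free parameter. One formula produces the solutions.

## 1. The theorem and its known proofs

Let $\Pi=\{\lambda:\operatorname{Re}\lambda>0\}$, and let $\mathcal S$ be the set of holomorphic functions $S:\Pi\to\mathbb C^{p\times m}$ with $\|S(\lambda)\|\le1$. For a function $h$ with finitely many poles in $\Pi$, write $\operatorname{Res}h$ for the sum of its residues there. We write $\lambda$ for $\lambda I$ and usually suppress the argument of a function.

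The data are matrices $Z,X,Y$ of sizes $k\times k$, $k\times p$, $k\times m$, matrices $W,U,V$ of sizes $l\times l$, $m\times l$, $p\times l$, and a $k\times l$ matrix $\Gamma$. We assume that
$$
\sigma(Z)\cup\sigma(W)\subset\Pi,\qquad \Gamma W-Z\Gamma=XV-YU. \tag{1}
$$
A *solution* is a function $S\in\mathcal S$ such that
$$
\begin{gathered}
\operatorname{Res}\,(\lambda-Z)^{-1}XS=Y,\qquad
\operatorname{Res}\,SU(\lambda-W)^{-1}=V,\\
\operatorname{Res}\,(\lambda-Z)^{-1}XSU(\lambda-W)^{-1}=\Gamma .
\end{gathered}\tag{2}
$$
Let $\Gamma_L,\Gamma_R$ be the unique, hence Hermitian, solutions of
$$
\Gamma_LZ^*+Z\Gamma_L=XX^*-YY^*,\qquad
\Gamma_RW+W^*\Gamma_R=U^*U-V^*V. \tag{3}
$$
The *Pick matrix* is $P=\begin{bmatrix}\Gamma_L&\Gamma\\ \Gamma^*&\Gamma_R\end{bmatrix}$.

**Theorem 1.** *A solution exists if and only if $P\ge0$. If $P>0$, put*
$$
\Theta=\begin{bmatrix}\Theta_{11}&\Theta_{12}\\ \Theta_{21}&\Theta_{22}\end{bmatrix}
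=I_{p+m}+\begin{bmatrix}-X^*&V\\-Y^*&U\end{bmatrix}
\begin{bmatrix}\lambda+Z^*&0\\0&\lambda-W\end{bmatrix}^{-1}
P^{-1}\begin{bmatrix}X&-Y\\-V^*&U^*\end{bmatrix}.
$$
*Then the formula*
$$
S=(\Theta_{11}G+\Theta_{12})(\Theta_{21}G+\Theta_{22})^{-1},\qquad G\in\mathcal S, \tag{4}
$$
*defines a bijection from $\mathcal S$ onto the set of solutions. The inverse in (4) exists on $\Pi\setminus\sigma(W)$, and the singularities of $S$ on $\sigma(W)$ are removable.*

This contains the main theorem of Ball and Bolotnikov [1, Theorem 1.2]. They also assume that $(Z,X)$ is controllable and $(U,W)$ is observable, which we do not need. Their Kreĭn-space reformulations and their extension to functions with poles are separate results and are not treated here.

### Previous proofs

The scalar case is due to Pick and Nevanlinna. Limebeer and Anderson [12] treated simple, disjoint left and right nodes. The general theorem has been approached in several ways.

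* Ball and Helton [5] use Kreĭn-space geometry and an indefinite Beurling–Lax theorem.
* Ball, Gohberg and Rodman [4] use the null-pole structure of $\Theta$ and a winding-number argument.
* Dym [8] uses reproducing kernel spaces. Foias, Frazho, Gohberg and Kaashoek [9] use commutant lifting.
* Potapov's method replaces the problem by a Fundamental Matrix Inequality, proves that the two are equivalent, and solves the inequality; see [1, 3, 10].
* Katsnelson, Kheifets and Yuditskii [11] obtain the solutions from unitary extensions of an isometry, using a functional model. See [2] for a version with operator arguments.

In [1], necessity comes from a Kolmogorov decomposition of a block de Branges–Rovnyak kernel. The parameter $G$ is obtained by winding numbers, Leech's theorem or Kreĭn-space geometry. Singular $P$ is left to a perturbation and normal-families argument. Descriptions of all solutions for singular $P$ appear in [6, 7, 11].

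### What is new

The contribution is the proof. The most economical earlier routes known to me are Potapov's method and the isometry method. The table compares them with the present argument.

| Task | Those routes | This proof |
|---|---|---|
| A solution forces $P\ge0$ | Hardy-space or kernel positivity, or a realization theorem | Minimum principle, giving inequality (9) |
| Each solution has a parameter $G\in\mathcal S$ | Derive and factor the Fundamental Matrix Inequality, or classify unitary extensions | One substitution in (9), and three matrix products |
| Each $G$ gives a solution | Recover (2) from the inequality or from a realization | Three matrix products, and the identity behind (9) |
| Existence for singular $P$ | A limit or reduction argument, or a unitary extension | The same formula, with a pseudoinverse |

The proof uses no function spaces, boundary values, positive kernels, realization theorems or additional interpolation nodes. It needs no $J$-contractivity or zero-pole properties of $\Theta$, which appears only in the last step. A short supplement (Theorem 2) shows that our formula also gives every solution when $P$ is singular.

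Several ingredients have precedents. The functions $b,c,N$ below are half-plane analogues of functions in [11, §2], and (9) is a form of the *transformed* Fundamental Matrix Inequality [11, (17)]; see also [10]. There it is derived from Potapov's inequality and used to extract interpolation information. Here it is proved directly from the minimum principle and used to construct $G$, so Potapov's inequality is never needed. To my knowledge this route is new. Formula (13) has the shape of the Loewner realization with a free feedthrough term [13]. Lemma 2 is a variant of the usual energy balance for lossless systems, and Lemma 3 is standard.

## 2. Three lemmas

Put $n=k+l$ and
$$
A=\begin{bmatrix}-Z^*&0\\0&W\end{bmatrix},\qquad
E=\begin{bmatrix}-X^*&V\end{bmatrix},\qquad
F=\begin{bmatrix}-Y^*&U\end{bmatrix}.
$$
The equations in (1) and (3) are the blocks of the single identity
$$
PA+A^*P=F^*F-E^*E. \tag{5}
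$$

For a holomorphic function $S:\Pi\to\mathbb C^{p\times m}$, define meromorphic functions $b,c,N$ by
$$
(\lambda+A^*)\,b=E^*S-F^*,\qquad
c\,(\lambda-A)=SF-E,\qquad
N(\lambda-A)=P+bF. \tag{6}
$$
They also satisfy
$$
(\lambda+A^*)N=P+E^*c. \tag{7}
$$
Indeed, after right multiplication by $\lambda-A$, equation (7) reads
$$
(\lambda+A^*)P+(E^*S-F^*)F=P(\lambda-A)+E^*(SF-E),
$$
which is (5).

**Lemma 1.** *$S$ satisfies (2) if and only if $b,c,N$ are holomorphic in $\Pi$.*

*Proof.* Use the block decomposition $\mathbb C^n=\mathbb C^k\oplus\mathbb C^l$. Since $\lambda+W^*$ and $\lambda+Z^*$ are invertible in $\Pi$, the blocks $b_2$ and $c_1$ are always holomorphic. If $b$ and $c$ are holomorphic, so are the first block column of $N$, by (6), and its second block row, by (7). Thus only three blocks matter:
$$
b_1=(\lambda-Z)^{-1}(Y-XS),\quad
c_2=(SU-V)(\lambda-W)^{-1},\quad
N_{12}=(\Gamma+b_1U)(\lambda-W)^{-1}.
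$$
Expansion at infinity gives $\operatorname{Res}(\lambda-Z)^{-1}=I$, $\operatorname{Res}(\lambda-W)^{-1}=I$ and $\operatorname{Res}(\lambda-Z)^{-1}YU(\lambda-W)^{-1}=0$. So (2) says exactly that $\operatorname{Res}h=0$ for $h=b_1,c_2,N_{12}$.

It remains to see that $\operatorname{Res}h=0$ forces such an $h$ to be holomorphic. One of the products $(\lambda-Z)\cdot h$ and $h\cdot(\lambda-W)$ is holomorphic. Hence, for every scalar polynomial $f$, $\operatorname{Res}(fh)$ equals $f(Z)\operatorname{Res}h$ or $(\operatorname{Res}h)f(W)$, and so vanishes. If $h$ had a pole, we could choose $f$ so that $fh$ had exactly one pole in $\Pi$, a simple one. This is a contradiction. ∎

**Lemma 2.** *Suppose that (6) holds at a point $\lambda$. For $\xi\in\mathbb C^n$ and $e\in\mathbb C^m$, put*
$$
x=(\lambda-A)\xi,\qquad u=e-F\xi,\qquad y=P\xi+be,\qquad v=Se-E\xi .
$$
*Then $y=Nx+bu$, $v=cx+Su$, and*
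$$
|u|^2-|v|^2+2\operatorname{Re}x^*y
=|e|^2-|Se|^2+2(\operatorname{Re}\lambda)\bigl(2\operatorname{Re}\xi^*y-\xi^*P\xi\bigr). \tag{8}
$$

*Proof.* The first two claims are immediate from (6). Expanding the squares and using (5) and (6), we get
$$
\begin{aligned}
|u|^2-|v|^2-|e|^2+|Se|^2
&=2\operatorname{Re}\xi^*(E^*S-F^*)e+\xi^*(F^*F-E^*E)\xi\\
&=2\operatorname{Re}\xi^*\bigl[(\lambda+A^*)be+A^*P\xi\bigr]\\
&=2\operatorname{Re}\xi^*\bigl[(\lambda+A^*)y-\lambda P\xi\bigr].
\end{aligned}
$$
Now add $2\operatorname{Re}x^*y=2\operatorname{Re}\xi^*(\bar\lambda-A^*)y$. ∎

**Lemma 3.** *Let $H$ be a holomorphic square matrix function on $\Pi$ with $H+H^*\ge0$. If $\operatorname{Re}x^*Hx$ vanishes at one point, then $Hx=-H^*x$ is constant. Consequently $K=\ker H(\lambda)=\ker H(\lambda)^*$ does not depend on $\lambda$, and the pseudoinverse $H^+=(H|_{K^\perp})^{-1}\oplus0_K$ is holomorphic.*

*Proof.* A nonnegative harmonic function with a zero vanishes identically. So $x^*(H+H^*)x\equiv0$, and hence $(H+H^*)x\equiv0$. Then $Hx=-H^*x$ is both holomorphic and antiholomorphic, so it is constant. If $H(\lambda_0)x=0$ or $H(\lambda_0)^*x=0$, this applies and the constant is $0$. ∎

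## 3. Proof of Theorem 1

### Step 1. If a solution exists, then $P\ge0$

Let $S$ be a solution. We claim that, everywhere in $\Pi$,
$$
|cx+Su|^2\le|u|^2+2\operatorname{Re}x^*(Nx+bu)
\qquad(x\in\mathbb C^n,\ u\in\mathbb C^m). \tag{9}
$$
Fix $x$ and $u$. By Lemma 1, $y=Nx+bu$ and $v=cx+Su$ are holomorphic. Therefore
$$
\phi=|u|^2-|v|^2+2\operatorname{Re}x^*y
$$
is superharmonic, since $\Delta\phi=-4|v'|^2\le0$.

The matrix $A$ has no eigenvalues on the imaginary axis, and $S$ is bounded. So, outside a compact subset of $\Pi$, the functions $(\lambda-A)^{-1}$, $(\lambda+A^*)^{-1}$, $b$, $c$ and $N$ are all $O\bigl((1+|\lambda|)^{-1}\bigr)$. At those points apply (8) with $\xi=(\lambda-A)^{-1}x$ and $e=u+F\xi$. Since $|Se|\le|e|$, there is a constant $C$ such that
$$
\phi(\lambda)\ge-\frac{C\operatorname{Re}\lambda}{(1+|\lambda|)^2}.
$$
For small $\varepsilon>0$, this gives $\phi\ge-C\varepsilon$ on the boundary of $\{\operatorname{Re}\lambda>\varepsilon,\ |\lambda|<1/\varepsilon\}$. By the minimum principle the same bound holds inside. Letting $\varepsilon\to0$ proves (9).

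Taking $u=0$ in (9) gives $N+N^*\ge0$. By (6), $tN(t)\to P$ as $t\to+\infty$. Hence $P\ge0$.

### Step 2. If $P\ge0$, every $G\in\mathcal S$ gives a solution $S_G$

Put
$$
\beta=E^*G-F^*,\qquad \gamma=GF-E,\qquad
M=P(\lambda-A)-\beta F=(\lambda+A^*)P-E^*\gamma. \tag{10}
$$
The two expressions for $M$ agree by (5). Adding the first to the adjoint of the second gives
$$
\begin{aligned}
M+M^*&=2(\operatorname{Re}\lambda)P+\gamma^*\gamma+F^*(I-G^*G)F\\
&=2(\operatorname{Re}\lambda)P+\beta\beta^*+E^*(I-GG^*)E .
\end{aligned}\tag{11}
$$
Every summand is positive semidefinite, so $R=M^+$ is holomorphic by Lemma 3. If $P>0$, then $R=M^{-1}$. In general $RM=MR$ is the orthogonal projection onto $(\ker M)^\perp$, and (11) shows that $P$, $\gamma$ and $\beta^*$ vanish on $\ker M$. Thus
$$
MR\beta=\beta,\qquad \gamma RM=\gamma,\qquad PRM=P. \tag{12}
$$

Define the holomorphic functions
$$
S=S_G=G+\gamma R\beta,\qquad b=PR\beta,\qquad c=\gamma RP,\qquad N=PRP. \tag{13}
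$$
By (10) and (12), they satisfy (6):
$$
\begin{aligned}
(\lambda+A^*)b&=(M+E^*\gamma)R\beta=\beta+E^*(S-G)=E^*S-F^*,\\
c\,(\lambda-A)&=\gamma R(M+\beta F)=\gamma+(S-G)F=SF-E,\\
N(\lambda-A)&=PR(M+\beta F)=P+bF .
\end{aligned}
$$
So $S$ satisfies (2), by Lemma 1.

To see that $S$ is contractive, fix $\lambda$ and $e$, and take $\xi=-R\beta e$ in Lemma 2. Then $y=0$ and $v=Ge-\gamma\xi-E\xi=Gu$. Identity (8) becomes
$$
|e|^2-|Se|^2=|u|^2-|Gu|^2+2(\operatorname{Re}\lambda)\,\xi^*P\xi\ \ge0 .
$$
Hence $S_G$ is a solution. Taking $G=0$ completes the proof of the solvability criterion.

### Step 3. If $P>0$, every solution is $S_G$ for exactly one $G\in\mathcal S$

Let $S$ be a solution. Since $tN(t)\to P$, the matrix $N(t)$ is invertible for large $t$. By Lemma 3, $N$ is invertible throughout $\Pi$. Define the holomorphic function
$$
G=S-cN^{-1}b. \tag{14}
$$
At any given point, the choice $x=-N^{-1}bu$ turns (9) into $|Gu|^2\le|u|^2$. So $G\in\mathcal S$.

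For this $G$, equations (6) and (7) evaluate the functions in (10):
$$
\begin{aligned}
\beta&=\bigl[(\lambda+A^*)N-E^*c\bigr]N^{-1}b=PN^{-1}b,\\
\gamma&=cN^{-1}\bigl[N(\lambda-A)-bF\bigr]=cN^{-1}P,\\
M&=PN^{-1}\bigl[N(\lambda-A)-bF\bigr]=PN^{-1}P .
\end{aligned}\tag{15}
$$
Therefore $S_G=G+\gamma M^{-1}\beta=G+cN^{-1}b=S$.

For uniqueness, note that $S$ determines $b,c,N$. If $S=S_G$, then (13) gives $cN^{-1}b=\gamma R\beta$, so $G$ must be the function (14).

### Step 4. If $P>0$, then $S_G$ is the function (4)

Let $\lambda\in\Pi\setminus\sigma(W)$, and put $T=P(\lambda-A)=M+\beta F$ and $D=I+FR\beta$. Then
$$
\Theta=I-\begin{bmatrix}E\\F\end{bmatrix}T^{-1}\begin{bmatrix}E^*&-F^*\end{bmatrix},
\qquad \beta D=TR\beta .
$$
Hence
$$
\Theta\begin{bmatrix}G\\I\end{bmatrix}D
=\begin{bmatrix}G\\I\end{bmatrix}D-\begin{bmatrix}E\\F\end{bmatrix}R\beta
=\begin{bmatrix}S_G\\I\end{bmatrix}.
$$
The bottom row says that $\Theta_{21}G+\Theta_{22}$ is invertible, with inverse $D$. The top row is then (4). Since $S_G$ is holomorphic in all of $\Pi$, the singularities on $\sigma(W)$ are removable. Theorem 1 is proved. ∎

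**Example.** For the single scalar condition $S(1)=0$, take $A=F=1$, $E=0$ and $P=\tfrac12$. Then $b=-1/(\lambda+1)$, $c=S/(\lambda-1)$ and $N=1/(2\lambda+2)$. Formula (14) gives $G=\frac{\lambda+1}{\lambda-1}S$, so in this case Step 3 is Schwarz's lemma.

## 4. Supplement: all solutions when $P$ is singular

This section is not needed for Theorem 1.

**Theorem 2.** *For every $P\ge0$, the solutions are exactly the functions*
$$
S_G=G+(GF-E)\bigl[P(\lambda-A)+F^*F-E^*GF\bigr]^{+}(E^*G-F^*),\qquad G\in\mathcal S .
$$
*In particular, $S_0=E\,[P(\lambda-A)+F^*F]^{+}F^*$ is a rational solution.*

For singular $P$, different parameters may give the same solution.

*Proof.* Step 2 shows that each $S_G$ is a solution. The function $S_0$ is rational because the kernel of the bracket is constant.

Conversely, let $S$ be a solution, and let $K=\ker N$, which is constant by Lemma 3. If $x\in K$, then (9) with $u=0$ gives $cx=0$, and (9) with $u=-b^*x$ gives $b^*x=0$. Also $Px=\lim tN(t)x=0$.

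Now suppose that $Px=0$. By (7), $N(t)x=(t+A^*)^{-1}E^*c(t)x=O(t^{-2})$. Harnack's inequality for the nonnegative harmonic function $h=\operatorname{Re}x^*Nx$ gives $h(1)\le t\,h(t)$ for $t\ge1$, so $h(1)=0$. By Lemma 3, $Nx$ is constant, and hence zero. Thus $K=\ker P$.

We therefore have $NN^+b=b$, $cN^+N=c$ and $PN^+N=P$. Put $G=S-cN^+b$. Taking $x=-N^+bu$ in (9) shows that $G\in\mathcal S$, and (15) holds with $N^+$ in place of $N^{-1}$. Both $P$ and $N$ vanish on $K$ and map $K^\perp$ bijectively onto itself. Hence $M^+=P^+NP^+$, and
$$
S_G=G+\gamma M^+\beta=G+cN^+b=S. \qquad ∎
$$
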